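\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\bn}{\{\pm1\}^n}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
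\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bmu}{\bm{\mu}}

\title{Simple Non-Adaptive Tolerant Junta Testing\\ via Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that
$\poly(1/\eps)\cdot 2^{O(\sqrt{k\log(1/\eps)})}$ non-adaptive queries suffice to estimate, within $\pm\eps$, the distance from a Boolean function to the nearest $k$-junta. This recovers the main theorem of Nadimpalli and Patel (STOC 2024) and removes the logarithmic factors from its exponent. The algorithm partitions the variables at random and applies one explicit polynomial to the noise operator on the parts. It needs no coordinate oracles, no estimators on Hamming balls, and no numerical differentiation.
\end{abstract}

\section{Introduction}

A \emph{$k$-junta} is a function $g:\bn\to\bits$ whose value is determined by some set of at most $k$ input variables. We write $\calJ_k$ for the class of such functions, and for $f:\bn\to\bits$ we put
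\[
\dist(f,\calJ_k):=\min_{g\in\calJ_k}\ \Pr_{\bx\sim\bn}[f(\bx)\neq g(\bx)].
\]

\paragraph{Junta Testing.}
A junta tester queries $f$ and must tell $\dist(f,\calJ_k)=0$ from $\dist(f,\calJ_k)\ge\eps$. Fischer et al.~\cite{FKRSS04} showed that $\poly(k/\eps)$ queries are enough, whatever the value of $n$, and Blais~\cite{Bla09} lowered this to $O(k\log k+k/\eps)$. For \emph{non-adaptive} testers, which choose all their queries before seeing any answer, the complexity is $\wt\Theta(k^{3/2}/\eps)$~\cite{Bla08,CSTWX18}.

\paragraph{Tolerant Junta Testing.}
A \emph{tolerant} tester~\cite{PRR06} has the harder task of telling $\dist(f,\calJ_k)\le\eps_1$ from $\dist(f,\calJ_k)\ge\eps_2$. For this it suffices to estimate the distance within $\eps=(\eps_2-\eps_1)/3$, and we state all bounds for the estimation problem.
\begin{itemize}
\item Among adaptive algorithms, that of Iyer, Tal, and Whitmeyer~\cite{ITW21} makes $2^{\wt O(\sqrt{k/\eps})}$ queries, and that of Chen, Patel, and Servedio~\cite{CPS25} makes $2^{k^{1/3}\polylog(k,1/\eps)}$. See Tal and Yuan~\cite{TY26} for adaptive lower bounds.
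\item For non-adaptive algorithms, Chen et al.~\cite{CDLNS24} proved a lower bound of $2^{\Omega(\sqrt k)}$ at constant $\eps$. The main theorem of Nadimpalli and Patel~\cite{NP24} improved the $2^k\poly(k,1/\eps)$ upper bound of De, Mossel, and Neeman~\cite{DMN19} to $\poly(k,1/\eps)\cdot2^{\wt O(\sqrt{k\log(1/\eps)})}$, with factors of $\log k$ and $\log\log(1/\eps)$ hidden in the exponent.
\end{itemize}

We give an elementary proof of the Nadimpalli--Patel theorem, in a sharper form.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer and let $\eps\in(0,\frac12]$. There is a non-adaptive algorithm that, for every $n$ and every $f:\bn\to\bits$, makes at most
\[
\poly(1/\eps)\cdot2^{O(\sqrt{k\log(1/\eps)})}
\]
queries to $f$ and, with probability at least $2/3$, outputs a number within $\eps$ of $\dist(f,\calJ_k)$.
\end{theorem}

As usual, the median of $O(\log(1/\delta))$ independent runs fails with probability at most $\delta$. The proof uses only textbook facts, which are collected in Section~\ref{sec:prelims}.

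\begin{remark}
In a separate theorem, which we neither use nor reprove, Nadimpalli and Patel~\cite[Section~6]{NP24} show that $2^{\Omega(\sqrt{k\log(1/(k\eps))})}$ non-adaptive queries are necessary when $2^{-O(k)}<\eps<k^{-2}$. In that range the exponent in Theorem~\ref{thm:main} is therefore optimal up to a constant factor. By~\cite{CDLNS24}, the same is true for every sufficiently small constant $\eps$.
\end{remark}

\subsection{Technical Overview}

Let $f_S$ be the function obtained from $f$ by averaging out the variables outside $S$. The task is to estimate $\max_{|S|\le k}\E|f_S|$. There are two obstacles: the number of candidate sets grows with $n$, and a single batch of queries has to serve all the candidates.

\paragraph{Reducing the Number of Candidates.}
The algorithms of \cite{DMN19,ITW21,NP24,CPS25} all begin by constructing \emph{coordinate oracles}, which give implicit access to the influential variables of $f$. We return to the older device of throwing the variables at random into $m=\poly(k/\eps)$ parts~\cite{FKRSS04}, which costs no queries. Lemma~\ref{lem:partition} shows that the best union of $k$ parts predicts $f$ hardly better than the best $k$ variables do. This leaves at most $m^k$ candidates, all known in advance.

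That lemma is a variant of the main lemma of Blais~\cite{Bla09} (quoted in an additive form in~\cite{Zha19}). From him we take the idea of treating large Fourier sets separately and charging small ones to low-degree influences. Blais et al.~\cite{BCELR19} used random partitions for tolerant testing, but they measured the influence of the discarded variables, which determines the distance only up to a constant factor. We compare the averaged functions themselves, so the loss is additive. Keeping the most influential variable of each part then reduces the proof to counting collisions.

\paragraph{Averaging by a Polynomial in the Noise Operator.}
Fix a set $J$ of $k$ parts. Hold these parts fixed, and resample every other part independently with probability $1-\rho^t$, where $\rho=k/(k+1)$. This is the \emph{hold-out noise} of~\cite{NP24}, applied to parts. It multiplies a Fourier character by $\rho^{st}$, where $s$ is the number of parts outside $J$ that the character meets. As in~\cite{BCELR19,NP24}, it can be simulated without knowing $J$: apply noise to all parts, and keep the $\rho^{kt}\ge e^{-t}$ fraction of samples in which $J$ happens to be untouched.

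Combining these operators with coefficients $c_t$ multiplies the character by $p(\rho^s)$, where $p(z)=\sum_tc_tz^t$. So we can average out everything outside $J$ if $p(1)=1$ and $p$ is small at $\rho,\rho^2,\ldots$. Lemma~\ref{lem:poly} writes down such a polynomial. It is a product of Chebyshev factors that each vanish at one prescribed point, a design borrowed from the small-error approximations of OR due to Buhrman et al.~\cite{BCWZ99} and Sherstov~\cite[Section~4]{She18}. We use Fej\'er kernels, so that each factor also damps all the later points.

Nadimpalli and Patel also arrive at a signed combination of noise operators, but by a longer route. They start from a polynomial of Kahn, Linial, and Samorodnitsky~\cite{KLS96} in the Fourier level $s$, which yields an estimator on Hamming balls. That polynomial blows up for large $s$, so $f$ must be smoothed and its Fourier tail controlled (\cite{CPS25} sharpens the noise operator for a similar purpose). The balls are too large to query, so the estimator must then be approximated by high-order numerical differentiation. Working in the variable $\rho^s$ removes all these steps: the argument of $p$ never leaves $[0,1]$, and each monomial of $p$ is already a noise operator.

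\subsection{Discussion}

We mention two questions suggested by the proof.
\begin{itemize}
\item Can the adaptive tester of~\cite{CPS25} be simplified in the same way? It relies on both coordinate oracles and estimators on Hamming balls.
\item How many parts does Lemma~\ref{lem:partition} really need? The query complexity depends on $m$ only through $\log m$, but the algorithm spends time on each of the $\binom mk$ candidates.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

Random variables are set in boldface, and $\log$ is the binary logarithm. Norms of functions on $\bn$ are taken under the uniform distribution, so $\|g\|_1\le\|g\|_2$. We use Hoeffding's inequality in the following form: the average of $M$ independent $[0,B]$-valued random variables differs from its mean by more than $\tau$ with probability at most $2\exp(-2M\tau^2/B^2)$.

\subsection{Boolean Functions and Fourier Analysis}

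Fix $f:\bn\to\bits$ from now on. It has the Fourier expansion $f=\sum_{T\subseteq[n]}\wh f(T)\chi_T$, where $\chi_T(x)=\prod_{i\in T}x_i$. Parseval's identity states that $\|g\|_2^2=\sum_T\wh g(T)^2$ for every real-valued $g$; in particular $\sum_T\wh f(T)^2=1$ (see~\cite{OD14}). For $S\subseteq[n]$, let
\[
f_S(x):=\E_{\by\sim\bn}[f(\by)\mid\by_S=x_S]=\sum_{T\subseteq S}\wh f(T)\chi_T(x).
\]
By Jensen's inequality, $\|f_S\|_1\le\|f_{S'}\|_1$ whenever $S\subseteq S'$. If a Boolean function $g$ depends only on the variables in $S$, then $1-2\Pr[f\ne g]=\E[f_S\,g]\le\|f_S\|_1$, with equality for $g=\sign(f_S)$. Hence
\begin{equation}\label{eq:dist}
\dist(f,\calJ_k)=\frac{1-\corr_k(f)}2,
\qquad\text{where}\qquad
\corr_k(f):=\max_{|S|\le k}\|f_S\|_1.
\end{equation}

\subsection{Chebyshev Polynomials}

For $r\ge1$, the Chebyshev polynomial $C_r$ is defined by $C_r(\cos\theta)=\cos(r\theta)$. It satisfies $|C_r|\le1$ on $[-1,1]$, $C_r(1)=1$, $C_r'(1)=r^2$, and
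\begin{equation}\label{eq:cheb}
C_r(z)-1=2^{r-1}\prod_{j=0}^{r-1}\Big(z-\cos\frac{2\pi j}r\Big).
\end{equation}

\section{Random Partitions}

A map $h:[n]\to[m]$ divides the variables into \emph{parts} $h^{-1}(1),\dots,h^{-1}(m)$, some of which may be empty. Throughout, $J$ ranges over the $k$-element subsets of $[m]$, and we abbreviate
\[
f^J:=f_{h^{-1}(J)}=\sum_{T:\,h(T)\subseteq J}\wh f(T)\chi_T.
\]

\begin{lemma}\label{lem:partition}
Let $\eps\in(0,1]$ and $m\ge144k^3/\eps^4$, and let $\bh:[n]\to[m]$ be uniformly random. With probability at least $5/6$,
\[
\corr_k(f)\le\max_J\|f^J\|_1\le\corr_k(f)+\eps.
\]
\end{lemma}

\begin{proof}
The first inequality always holds, since any set of at most $k$ variables lies in a union of $k$ parts. For the second, consider the low-degree influences
\[
I_i:=\sum_{T\ni i,\ |T|\le k}\wh f(T)^2,
\qquad\text{which satisfy}\qquad
\sum_{i=1}^nI_i\le k.
\]
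In each nonempty part, choose a variable with the largest $I_i$ and call it the \emph{leader}. Let $\bR_j$ be the sum of $I_i$ over the non-leaders in part $j$. Let $\bW$ be the sum of $\wh f(T)^2$ over the sets $T$ with $|T|>k$ and $|\bh(T)|\le k$.

Given $J$, let $S$ be the set of leaders in $\bh^{-1}(J)$, so that $|S|\le k$. A set $T\subseteq\bh^{-1}(J)$ with $T\not\subseteq S$ either is counted in $\bW$, or has size at most $k$ and contains a non-leader from a part in $J$. By Parseval and Cauchy--Schwarz,
\[
\|f^J-f_S\|_2^2\le\bW+\sum_{j\in J}\bR_j\le\bW+\Big(k\sum_{j=1}^m\bR_j^2\Big)^{1/2}=:\bZ.
\]
Thus $\|f^J\|_1\le\corr_k(f)+\sqrt{\bZ}$ for all $J$ at once. By Markov's inequality, it suffices to show that $\E[\bZ]\le\eps^2/6$.

If $|T|>k$, fix $k+1$ elements of $T$. The event $|\bh(T)|\le k$ forces two of them into the same part, so $\E[\bW]\le\binom{k+1}2/m\le k^2/m$.

Next, by the choice of leader, $\bR_j\le\sum_{i'\in\bh^{-1}(j)\setminus\{i\}}I_{i'}$ for \emph{every} $i$ in part $j$. Multiply by $I_i$, and sum over the non-leaders $i$ of part $j$ and then over $j$. This gives
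\[
\sum_{j=1}^m\bR_j^2\le\sum_{i}\sum_{i'\ne i}I_iI_{i'}\,\mathbf 1\{\bh(i)=\bh(i')\},
\]
and the right side has expectation at most $k^2/m$. By Jensen's inequality,
\[
\E[\bZ]\le k^2/m+\sqrt{k^3/m}\le2\sqrt{k^3/m}\le\eps^2/6.\qedhere
\]
\end{proof}

\section{An Explicit Flat Polynomial}

For the rest of the paper, let $\rho:=k/(k+1)$.

\begin{lemma}\label{lem:poly}
For every integer $L\ge1$ there is a real polynomial $p(z)=\sum_{t=0}^Dc_tz^t$ such that
\begin{enumerate}
\item[(i)] $p(1)=1$, and $|p(\rho^s)|\le2^{-L}$ for every integer $s\ge1$;
\item[(ii)] $B:=\sum_{t=0}^D|c_t|\rho^{-kt}\le2^{9L+12\sqrt{kL}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p:=q_1q_2\cdots q_L$, where
\[
q_d(z):=\frac{z-\rho^d}{r_d^2\,(1-\rho^d)}\cdot\frac{C_{r_d}(z)-1}{z-1}
\qquad\text{and}\qquad
r_d:=\bigg\lceil\frac2{\sqrt{1-\rho^d}}\bigg\rceil.
\]
In words, we move one root of $C_{r_d}-1$ from $1$ to $\rho^d$ and rescale. So $q_d$ is a polynomial of degree $r_d$ with $q_d(\rho^d)=0$ and $q_d(1)=C_{r_d}'(1)/r_d^2=1$. For $z\in[0,\rho^d]$ we have $|z-\rho^d|\le|z-1|$, and therefore
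\[
|q_d(z)|\le\frac2{r_d^2\,(1-\rho^d)}\le\frac12.
\]
At $z=\rho^s$, then, one factor of $p$ vanishes if $1\le s\le L$, and all $L$ factors have absolute value at most $1/2$ if $s>L$. This proves (i).

Since $\rho^{-d}\ge1+d/k$, we have $1/(1-\rho^d)\le1+k/d$. Hence $r_d\le3+2\sqrt{k/d}$, and
\[
D=\sum_{d=1}^Lr_d\le3L+4\sqrt{kL}.
\]
By \eqref{eq:cheb}, the leading coefficient of $p$ lies in $(0,2^D]$ and all roots of $p$ lie in $[-1,1]$, so $|c_t|\le2^D\binom Dt$. As $\rho^{-k}<3$, we get $B\le2^D\sum_t\binom Dt3^t=8^D$, which proves (ii).
\end{proof}

\section{Tolerantly Testing Juntas}

\subsection{Hold-Out Noise on Parts}

Algorithm~\ref{alg:round} estimates all the norms $\|f^J\|_1$ from one batch of queries. The set $J$ enters only in its last step, after the queries have been made.

\begin{algorithm}[H]
\caption{\textsc{Estimate-Norms}}\label{alg:round}
\smallskip
\textbf{Input:} Query access to $f$, a map $h:[n]\to[m]$ with $m\ge k$, and integers $L,N\ge1$.\\
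\textbf{Output:} An estimate $\bnu_J$ of $\|f^J\|_1$ for every $J$.
\begin{enumerate}
\item Let $c_0,\dots,c_D$ and $B$ be as in Lemma~\ref{lem:poly}. Draw $\bx\sim\bn$ uniformly.
\item Given $\bx$, generate $N$ independent samples $(\bt,\bK,\by)$ as follows.
\begin{enumerate}
\item Draw $\bt\in\{0,\dots,D\}$ with $\Pr[\bt=t]=|c_t|\rho^{-kt}/B$.
\item Put each $j\in[m]$ into $\bK$ independently with probability $\rho^{\bt}$.
\item Draw $\by$ uniformly from the points that agree with $\bx$ on $h^{-1}(\bK)$, and query $f(\by)$.
\end{enumerate}
\item For every $J$, output $\bnu_J:=|\overline{\bY}_J|$, where $\overline{\bY}_J$ is the average over the $N$ samples of
\[
\bY_J:=B\cdot\sign(c_{\bt})\cdot\mathbf 1\{J\subseteq\bK\}\cdot f(\by).
\]
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:round}
For every $h$ and every $J$, we have $\bnu_J\in[0,B]$ and
\[
\big|\E[\bnu_J]-\|f^J\|_1\big|\le\frac B{\sqrt N}+2^{-L}.
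\]
\end{lemma}

\begin{proof}
The first claim holds because $|\bY_J|\le B$. For the second, let $g(x):=\E[\bY_J\mid\bx=x]$. Given $\bx$, $\bt$ and $\bK$, the mean of $\chi_T(\by)$ is $\mathbf 1\{h(T)\subseteq\bK\}\chi_T(\bx)$. Given $\bt=t$, the event $J\cup h(T)\subseteq\bK$ has probability $\rho^{t(k+|h(T)\setminus J|)}$. Therefore
\[
g=\sum_T\sum_{t=0}^Dc_t\,\rho^{-kt}\,\rho^{t(k+|h(T)\setminus J|)}\,\wh f(T)\chi_T
=\sum_Tp\big(\rho^{|h(T)\setminus J|}\big)\,\wh f(T)\chi_T.
\]
By Lemma~\ref{lem:poly}(i), the terms with $h(T)\subseteq J$ sum to $f^J$, and in every other term $\wh f(T)$ is multiplied by a number of absolute value at most $2^{-L}$. Parseval gives $\|g-f^J\|_2\le2^{-L}$.

Given $\bx$, the average $\overline{\bY}_J$ has mean $g(\bx)$ and variance at most $B^2/N$. By the triangle inequality,
\[
\big|\E[\bnu_J]-\|f^J\|_1\big|
\le\E\big|\overline{\bY}_J-g(\bx)\big|+\|g-f^J\|_1
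\le\frac B{\sqrt N}+2^{-L}.\qedhere
\]
\end{proof}

\subsection{Putting the Pieces Together}

\begin{algorithm}[H]
\caption{\textsc{Estimate-Junta-Distance}}\label{alg:main}
\smallskip
\textbf{Input:} Query access to $f$, an integer $k\ge1$, and $\eps\in(0,\frac12]$.\\
\textbf{Output:} An estimate of $\dist(f,\calJ_k)$.
\begin{enumerate}
\item Let $L:=\lceil\log(3/\eps)\rceil$, take $B$ from Lemma~\ref{lem:poly}, and set
\[
m:=\lceil144k^3/\eps^4\rceil,\qquad N:=\lceil9B^2/\eps^2\rceil,\qquad M:=\lceil N\ln(12m^k)\rceil.
\]
\item Draw $\bh:[n]\to[m]$ uniformly at random.
\item Run \textsc{Estimate-Norms}$(f,\bh,L,N)$ independently $M$ times. For every $J$, let $\bmu_J$ be the average of the $M$ values of $\bnu_J$.
\item Output $(1-\max_J\bmu_J)/2$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} draws its query points without looking at $f$, so it is non-adaptive. Since $L=O(\log(1/\eps))$, Lemma~\ref{lem:poly}(ii) bounds the number of queries by
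\[
MN=O\big(k\log(k/\eps)\cdot B^4/\eps^4\big)\le\poly(1/\eps)\cdot2^{O(\sqrt{k\log(1/\eps)})}.
\]

For correctness, first condition on any value of $\bh$. By Lemma~\ref{lem:round}, $\E[\bmu_J]$ is within $2\eps/3$ of $\|f^J\|_1$. By Hoeffding's inequality,
\[
\Pr\big[|\bmu_J-\E[\bmu_J]|>\eps/3\big]\le2\exp\Big(-\frac{2M\eps^2}{9B^2}\Big)\le2e^{-M/N}\le\frac1{6m^k}.
\]
There are at most $m^k$ sets $J$, so with probability at least $5/6$ every $\bmu_J$ is within $\eps$ of $\|f^J\|_1$. By Lemma~\ref{lem:partition}, with probability at least $5/6$ over $\bh$, the largest $\|f^J\|_1$ is within $\eps$ of $\corr_k(f)$. Both events occur with probability at least $2/3$, and then $|\max_J\bmu_J-\corr_k(f)|\le2\eps$. By \eqref{eq:dist}, the output is within $\eps$ of $\dist(f,\calJ_k)$.
\end{proof}

\end{document}
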